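\documentclass[11pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,lmodern}

\newtheorem{lemma}{Lemma}
\newtheorem*{thmA}{Theorem A}
\theoremstyle{definition}
\newtheorem{notation}[lemma]{Notation}
\newtheorem{remark}[lemma]{Remark}
\newtheorem{example}[lemma]{Example}

\newcommand{\C}{\mathbb C}
\newcommand{\Q}{\mathbb Q}
\newcommand{\PP}{\mathcal P}
\newcommand{\HH}{\mathcal H}
\newcommand{\cS}{\mathcal S}
\newcommand{\cA}{\mathcal A}
\newcommand{\dd}{\mathrm d}
\newcommand{\hot}{\mathrm{h.o.t.}}

\begin{document}

\title[A short proof of Truong's normal form]{A short proof of the normal form theorem for topologically quasi-homogeneous foliations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Truong's theorem: a generic topologically quasi-homogeneous foliation with axis branches has a unique formal normal form, made of an initial, a hamiltonian and a radial term. In a suitable basis of closed logarithmic forms the homological equation is triangular, and two polynomial divisions solve it. We also write the generic condition explicitly.
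\end{abstract}

\keywords{formal normal form, quasi-homogeneous foliation, logarithmic form}
\maketitle

\section*{Introduction and Preliminaries}

Fix coprime positive integers $k,\ell$, an integer $n\ge1$, and the integers $u,v$ with $ku-\ell v=1$ and $0<u\le\ell$. Put $N=k\ell n$ and $d=N+k+\ell$. The \emph{degree} of $x^iy^j$ is $ki+\ell j$, and $\dd x,\dd y$ have degrees $k,\ell$. We write $\PP_m$ for the span of the monomials of degree $m$ (zero if $m<0$), and ``h.o.t.'' for terms of higher degree. The vector field $R=kx\partial_x+\ell y\partial_y$ acts on $\PP_m$ as multiplication by $m$.

Let $\omega$ be a germ of holomorphic $1$-form with an isolated zero at $0\in\C^2$. Its foliation is \emph{topologically quasi-homogeneous with axis branches} when it is non-dicritical, its desingularization has no saddle-node, and the union of its separatrices is topologically conjugate to a reduced curve $xy\prod_{i=1}^n(y^k-a_ix^\ell)=0$. The separatrices corresponding to $x=0$ and $y=0$ are the \emph{axis branches}, and the others are the \emph{cuspidal branches}. We quote only two classical facts.
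\begin{itemize}
\item[(F1)] A topological conjugacy of germs of plane curves preserves the intersection numbers of the branches \cite[Chapter 5]{Wall}.
\item[(F2)] For a non-dicritical foliation with no saddle-node in its desingularization, the multiplicity of $\omega$ is one less than that of the reduced union of the separatrices \cite{CLS}.
\end{itemize}
By (F1) the axis branches are smooth and transverse. We choose coordinates in which they are $x=0$ and $y=0$.

A \emph{strict formal orbital equivalence} is a relation $\omega'=\varepsilon\,\phi^*\omega$, where $\phi$ is a formal diffeomorphism tangent to the identity and $\varepsilon$ is a formal series with $\varepsilon(0)=1$. The normal form is described by the two spaces
\[
\HH=\bigoplus_{i<\ell n,\ j<kn}\C\,x^iy^j
\quad\subset\quad
\cS=\bigoplus_{j<kn}\C[[x]]\,y^j .
\]

\begin{thmA}[Truong \cite{Tru}]
Suppose that the foliation of $\omega$ is topologically quasi-homogeneous with axis branches. Then $\omega=\omega_d+\hot$, with
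\begin{equation}\label{init}
\omega_d=c_0\,xy\prod_{i=1}^nF_i\cdot\Big(\sum_{i=1}^n\lambda_i\frac{\dd F_i}{F_i}+(\ell\lambda_0+\ell-u)\frac{\dd x}{x}+(k\lambda_\infty+v)\frac{\dd y}{y}\Big).
\end{equation}
Here $F_i=y^k-c_ix^\ell$, the numbers $c_1,\dots,c_n$ are distinct and non-zero, $c_0\neq0$, and $\lambda_0+\lambda_1+\dots+\lambda_n+\lambda_\infty=-1$.

If $\omega_d$ satisfies the generic condition \textup{(G)} below, the strict formal orbital class of $\omega$ contains exactly one form
\[
\omega_{h,s}=\omega_d+\dd(xyh)+s\,(\ell y\,\dd x-kx\,\dd y)
\]
in which $h\in\HH$ and $s\in\cS$ have only terms of degree $>N$. Explicitly,
\[
h=\sum_{\substack{ki+\ell j>k\ell n\\ 0\le i<\ell n,\ 0\le j<kn}}h_{ij}x^iy^j,\qquad
s=\sum_{j=0}^{kn-1}s_j(x)\,x^{\ell n+\lceil (1-\ell j)/k\rceil}y^j,
\]
with $h_{ij}\in\C$ and $s_j\in\C[[x]]$.
\end{thmA}

The radial term is written as in \cite[\S6]{Tru}; the introduction of that paper interchanges $k$ and $\ell$ in it by a misprint. The generic condition is also that of \cite[\S6]{Tru}. For $1\le m<N$, write $m\omega_d+\dd(\omega_d(R))=yA\,\dd x+xB\,\dd y$, and consider
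\[
M_m:\PP_m\times\PP_m\to\PP_{N+m}/(\HH\cap\PP_{N+m}),\qquad(\alpha,\beta)\mapsto A\alpha+B\beta .
\]
The target is isomorphic to $x^{\ell n}\PP_m\oplus y^{kn}\PP_m$, so $M_m$ is a square matrix. The condition reads
\begin{equation}\tag{G}
\lambda_0,\lambda_1,\dots,\lambda_n,\lambda_\infty\notin\Q
\quad\text{and}\quad
\det M_m\ne0\ \text{ for }1\le m<N .
\end{equation}

Our proof rests on writing both $\omega/xy$ and the changes of coordinates in the closed basis \eqref{basis} below. The variation of the form then follows from the product rule, and it is triangular (Lemma \ref{variation}). Compared with \cite{Tru}, the only other proof we know for general $(k,\ell)$, this removes the hamiltonian--radial decomposition of a general form and the computation of the radial operator on the kernel of the hamiltonian one. We also need no construction of a common desingularization, no induction on blowing-ups, no count of lattice points, and no separate proof that the radial operator is injective. Lemmas \ref{symmetry} and \ref{axes} serve only for uniqueness; they treat two points that \cite{Tru} leaves implicit.

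From \cite{Tru} we keep the order of the two steps, the use of a coprime pair in the first, and the use of $\lambda_0\notin\Q$ in the second. For homogeneous initial parts, three-term normal forms of this kind are due to Ortiz-Bobadilla, Rosales-Gonz\'alez and Voronin \cite{ORV}. Splitting a homological equation by a good choice of basis is a known idea; see \cite{Paul,SZ,AGR}. The closest instance is Paul's logarithmic basis, formed by $R$ and the initial vector field. It requires all the separatrices to stay fixed, whereas ours requires this only of the axes.

\section{The initial part in a logarithmic basis}

Put
\begin{equation}\label{basis}
\theta=\frac1k\frac{\dd x}{x},\qquad \eta=\frac{\dd y}{y}-\frac{\ell}{k}\frac{\dd x}{x},\qquad E=y\partial_y .
\end{equation}
The forms $\theta,\eta$ are closed and dual to $R,E$, so $\dd f=R(f)\,\theta+E(f)\,\eta$ for every $f$. Since the axes are invariant,
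\[
\Omega:=\frac{\omega}{xy}=p\,\theta+r\,\eta
\]
with $p,r$ holomorphic. Along a curve $\gamma(t)=(at^\mu+\cdots,\,bt^\nu+\cdots)$ with $ab\ne0$ we have
\begin{equation}\label{curve}
k\,\gamma^*\Omega=\Big[\big(\mu+O(t)\big)\,p\circ\gamma+\big(k\nu-\ell\mu+O(t)\big)\,r\circ\gamma\Big]\frac{\dd t}{t}.
\end{equation}

\begin{lemma}\label{initial}
We have $p=P+\hot$ and $r=Q+\hot$, where $P,Q\in\PP_N$ and
\begin{equation}\label{PQ}
P=-c_0\prod_{i=1}^nF_i,\qquad
-\frac QP=k\lambda_\infty+v+\sum_{i=1}^n\lambda_i\frac{ky^k}{F_i},
\end{equation}
with constants as in Theorem A. The form $\omega_d=xy(P\theta+Q\eta)$ is given by \eqref{init}.
\end{lemma}

\begin{proof}
By (F1), the $i$-th cuspidal branch meets $x=0$ and $y=0$ with multiplicities $k$ and $\ell$. So it has a parametrization $\gamma_i=(t^k,b_it^\ell+\cdots)$ and an equation $F_i+\hot=0$, where $c_i=b_i^k\ne0$. Two such branches meet with multiplicity exactly $k\ell$, so the $c_i$ are distinct.

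Let $N'$ be the least degree occurring in $p$ or $r$, and let $P,Q$ be their parts of degree $N'$. By (F2), $\omega$ has multiplicity $n\min(k,\ell)+1$. Hence $p$ or $r$ contains a monomial $x^iy^j$ with $i+j=n\min(k,\ell)$, which gives $N'\le N$.

Suppose $P=0$. After the substitution $(x,y)=(\rho^k,\rho^\ell z)$ we have $\theta=\dd\rho/\rho$ and $\eta=\dd z/z$. So $\rho^{-N'}\Omega$ is holomorphic for $z\neq0$, and it restricts to $Q(1,z)\,\dd z/z\neq0$ on $\rho=0$. The leaves crossing $\rho=0$ give infinitely many separatrices, which is excluded. Thus $P\ne0$.

Since $\gamma_i^*\Omega=0$, formula \eqref{curve} gives $P(1,b_i)=0$. So every $F_i$ divides $P$, which forces $N'=N$ and the first formula in \eqref{PQ}. The elements of $\PP_N$ are the binary forms of degree $n$ in $x^\ell,y^k$, and the second formula is the partial fraction expansion of $-Q/P$ in the variable $x^\ell/y^k$. It defines $\lambda_1,\dots,\lambda_n,\lambda_\infty$, and we choose $\lambda_0$ so that the total sum is $-1$. Finally, the bracket in \eqref{init} takes the value $\ell v-ku=-1$ on $R$ and $-Q/P$ on $E$. It therefore equals $-(P\theta+Q\eta)/P$.
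\end{proof}

We record the values of $Q/P$ on the axes. Under (G) both are irrational:
\begin{equation}\label{ends}
\tau:=(Q/P)|_{x=0}=k(1+\lambda_0)-v,\qquad (Q/P)|_{y=0}=-k\lambda_\infty-v .
\end{equation}

\section{Strict equivalences in the logarithmic basis}

\begin{notation}
Let $\cA$ be the set of formal forms $p\theta+r\eta$ with $p=P+\hot$ and $r=Q+\hot$ A \emph{transformation} is a triple $T=(U,V,g)$ of formal series without constant term. It acts on $\cA$ by
\[
T\Omega=e^g\,\phi^*\Omega,\qquad \phi=\big(xe^{kV},\,ye^{\ell V+U}\big).
\]
We write $T=O(m)$ when $U,V,g$ have no term of degree $<m$.
\end{notation}

These maps $\phi$ are exactly the formal diffeomorphisms that are tangent to the identity and preserve both axes. Each multiplies $xy$ by a unit equal to $1$ at the origin. So transformations of $\Omega$ are the same thing as axis-preserving strict equivalences of $\omega=xy\,\Omega$. The composition law is $TT'=T+T'\circ\phi$. In particular, if $T$ and $T'$ are $O(m)$, so is $TT'$, and the parts of degree $m$ add.

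\begin{lemma}\label{variation}
Let $\Omega\in\cA$, and let $T=O(m)$ have degree $m$ part $(U,V,g)$. Put
\[
G=g+(N+m)V,\qquad K=E(P)+mQ,\qquad D(V)=P\,E(V)-mQV .
\]
Then, modulo terms of degree $>N+m$,
\begin{equation}\label{hom}
T\Omega-\Omega=\big(PG+KU\big)\,\theta+\big(D(V)+QG+E(QU)\big)\,\eta .
\end{equation}
\end{lemma}

\begin{proof}
Up to higher degree, $\phi^*$ adds $\dd V$ to $\theta$, adds $\dd U$ to $\eta$, and adds $V R(f)+U E(f)$ to a quasi-homogeneous function $f$. By the product rule, the coefficients of $\theta$ and $\eta$ in $T\Omega-\Omega$ begin with
\begin{gather*}
(g+NV)P+U E(P)+mPV+mQU,\\
(g+NV)Q+U E(Q)+P\,E(V)+Q\,E(U).
\end{gather*}
Substitute $g+NV=G-mV$.
\end{proof}

The next lemma is the standard use of flows along the leaves.

\begin{lemma}\label{symmetry}
For $\Omega\in\cA$ and $Z\in\PP_{m-N}$, there is $T_0=O(m)$ with $T_0\Omega=\Omega$ whose first entry is $-ZP+\hot$
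\end{lemma}

\begin{proof}
The field $Y=Z(rR-pE)$ raises degrees by at least $m$, so it has a formal flow. Since $\Omega(Y)=0$, we have $L_Y\Omega=i_Y\dd\Omega=w\Omega$, where $w=Z\,(R(r)-E(p))$ has no term of degree $<m$. Integrating this along the flow up to time $1$ shows that
\[
T_0=\sum_{j\ge0}\frac{Y^j}{(j+1)!}\,(-Zp,\;Zr,\;-w)
\]
fixes $\Omega$.
\end{proof}

\begin{lemma}\label{axes}
Assume \textup{(G)}, and let $\Omega,\Omega'\in\cA$. In any strict equivalence $xy\,\Omega'=\varepsilon\,\phi^*(xy\,\Omega)$, the map $\phi$ preserves both axes.
\end{lemma}

\begin{proof}
Otherwise the image of an axis is a curve $\gamma=(at^\mu+\cdots,\,bt^\nu+\cdots)$ with $ab\ne0$, $\min(\mu,\nu)=1<\max(\mu,\nu)$ and $\gamma^*\Omega=0$.

Suppose $k\nu\ne\ell\mu$. Among the monomials of degree $\ge N$, a single one has least order along $\gamma$, and it is $x^{\ell n}$ or $y^{kn}$. By \eqref{curve}, its coefficients $P_*,Q_*$ in $P,Q$ satisfy $\mu P_*+(k\nu-\ell\mu)Q_*=0$. But $Q_*/P_*$ is one of the irrational numbers \eqref{ends}.

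Hence $(\mu,\nu)=(k,\ell)$. Say $\ell=1<k$; the other case is symmetric. The part of $\phi$ of lowest degree is then $\phi_0=(x+ay^k,y)$, and so $\phi_0^*\omega_d=\omega_d$. As $\phi_0$ preserves $R$, it preserves $\omega_d(R)=xyP$. Thus the non-constant polynomial $xP(x,1)$ has period $a\ne0$, which is impossible.
\end{proof}

\section{Existence and uniqueness of the formal normal form}

Evaluating the definition of $A,B$ on $E$ and on $R$ gives $B=K+P$ and $kA+\ell B=(d+m)P$. So $(A,B)$ and $(P,K)$ differ by an invertible constant matrix, and we may define $M_m$ with $(P,K)$ instead.

This shows that (G) is generic. Indeed, $\det M_m$ is a polynomial in $(P,Q)\in\PP_N^2$. It is not identically zero, since one can choose $(P,Q)$ so that $(P,K)=(x^{\ell n},y^{kn})$, and then $M_m$ is the identity. The pairs \eqref{PQ} are dense in $\PP_N^2$, so $\det M_m$ is a non-zero polynomial in the $c_i$ and $\lambda_i$.

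The two diagonal blocks of \eqref{hom} are handled by two divisions.

\begin{lemma}\label{division}
Assume \textup{(G)}, and let $m\ge1$. In what follows $G,U,V$ range over $\PP_m$.
\begin{itemize}
\item[(i)] Every element of $\PP_{N+m}$ is congruent modulo $\HH$ to some $PG+KU$. If $PG+KU\in\HH$, then $(G,U)=(-ZK,ZP)$ with $Z\in\PP_{m-N}$.
\item[(ii)] Every element of $\PP_{N+m}$ is congruent modulo $\cS$ to $D(V)$ for exactly one $V$.
\end{itemize}
\end{lemma}

\begin{proof}
(i) For $m<N$ this says that $M_m$ is bijective. Let $m\ge N$. The elements of $\HH$ have degree $<2N$, so $\HH\cap\PP_{N+m}=0$. By \eqref{PQ},
\begin{equation}\label{KP}
\frac KP=-m(k\lambda_\infty+v)+\sum_{i=1}^n(1-m\lambda_i)\frac{ky^k}{F_i}.
\end{equation}
Since $m\lambda_i\neq1$, no $F_i$ divides $K$, so $P$ and $K$ are coprime. For any coprime pair $(P,K)$ in $\PP_N$, the kernel of $(G,U)\mapsto PG+KU$ is $\PP_{m-N}\cdot(-K,P)$. The rank is therefore the same for all such pairs. The map is onto $\PP_{N+m}$ for the pair $(x^{\ell n},y^{kn})$, hence also for ours.

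(ii) For $x^iy^j\in\PP_m$ we have
\[
D(x^iy^j)=(jP-mQ)\,x^iy^j=c_0(m\tau-j)\,x^iy^{j+kn}+\text{lower powers of }y,
\]
and $m\tau\ne j$ because $\tau\notin\Q$. The monomials $x^iy^{j+kn}$ are exactly those of $\PP_{N+m}$ outside $\cS$. So $D$ modulo $\cS$ is a triangular matrix with non-zero diagonal.
\end{proof}

\begin{proof}[Proof of Theorem A]
The first assertion is Lemma \ref{initial}. For the second, note that
\[
\frac{\omega_{h,s}}{xy}=\big(P+(R+k+\ell)h\big)\,\theta+\big(Q+(E+1)h-ks\big)\,\eta .
\]
The operators $R+k+\ell$ and $E+1$ multiply each monomial by a positive number, and $\HH\subset\cS$. So the pairs $(h,s)$ of the theorem correspond bijectively to the forms $p\theta+r\eta\in\cA$ with
\[
p-P\in\HH,\qquad r-Q\in\cS .
\]
Call these forms \emph{normal}.

\emph{Existence.} Suppose that $\Omega\in\cA$ is normal in all degrees $<N+m$. In \eqref{hom}, first choose $(G,U)$ by Lemma \ref{division}(i), to bring the part of $p$ of degree $N+m$ into $\HH$. Then choose $V$ by Lemma \ref{division}(ii), to bring that of $r$ into $\cS$. With $T_m=(U,V,G-(N+m)V)$, the form $T_m\Omega$ is normal in all degrees $\le N+m$. Since $T_m=O(m)$, the products $T_m\cdots T_1$ converge formally, and the limit normalizes $\Omega$.

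\emph{Uniqueness.} Let $\Omega,\Omega'$ be normal, with $xy\,\Omega$ and $xy\,\Omega'$ strictly equivalent. By Lemma \ref{axes}, $\Omega'=T\Omega$ for some $T=O(1)$. We show that if such a $T$ can be chosen $O(m)$, then it can be chosen $O(m+1)$. By Lemma \ref{variation}, this gives $\Omega'=\Omega$ in every degree.

Let $(U,V,g)$ be the degree $m$ part of $T$. Both forms are normal, so the two coefficients in \eqref{hom} lie in $\HH$ and $\cS$ respectively. Lemma \ref{division}(i) gives $U=ZP$. Replacing $T$ by $TT_0$, with $T_0$ from Lemma \ref{symmetry}, we may assume $U=0$. Lemma \ref{division}(i) now gives $G=0$. Hence $D(V)\in\cS$, and $V=0$ by Lemma \ref{division}(ii). Then $g=0$ as well, so $T=O(m+1)$.
\end{proof}

\begin{remark}
Transformations do not change $\omega_d$. Moreover, the first two paragraphs of the proof of Lemma \ref{axes} use nothing about $xy\,\Omega'$ except the invariance of the axes. So $\omega_d$ is itself a strict invariant, unless exactly one of $k,\ell$ equals $1$. In that case a cuspidal branch is smooth and can serve as an axis branch, and $\omega_d$ is a strict invariant once the axis branches are chosen.
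\end{remark}

\begin{remark}
The determinant condition in (G) has a closed form, which the proof does not need. Let $1\le m<N$ and $e=\dim\PP_m\geq1$. Then $\det M_m\neq0$ if and only if
\begin{equation}\label{toep}
\det\Big(\sum_{i=1}^n(1-m\lambda_i)\,c_i^{\,b-a}\Big)_{0\le a,b<e}\ne0 .
\end{equation}
To see this, divide each of $\PP_m,\PP_N,\PP_{N+m}$ by its monomial with the lowest power of $y$. Their elements become the polynomials in $t=y^k/x^\ell$ of degree $<e$, $\le n$ and $<n+e$ respectively, and $\HH\cap\PP_{N+m}$ becomes the span of the $t^j$ with $e\le j<n$. So $M_m$ is singular exactly when, for some $U\ne0$ of degree $<e$, the remainder $H$ of $KU$ modulo $P$ is divisible by $t^e$. By \eqref{KP},
\[
\frac HP=k\sum_{i=1}^n\frac{(1-m\lambda_i)\,c_i\,U(c_i)}{t-c_i}
=-k\sum_{a\ge0}t^a\sum_{i=1}^n(1-m\lambda_i)\,c_i^{-a}\,U(c_i).
\]
The vanishing of the first $e$ coefficients is a linear system in $U$ whose matrix is that of \eqref{toep}.
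\end{remark}

\begin{example}
Take $(k,\ell,n)=(3,2,2)$, the example of \cite{Tru}. For $m=1$ we have $e=0$ and there is no condition. For $m=6,8,9,10,11$ we have $e=2$, and the determinant \eqref{toep} is
\[
-(1-m\lambda_1)(1-m\lambda_2)\frac{(c_1-c_2)^2}{c_1c_2},
\]
which is non-zero when $\lambda_1,\lambda_2\notin\Q$. For $m=2,3,4,5,7$ we have $e=1$, and the determinant is $2-m(\lambda_1+\lambda_2)$. So (G) says that $\lambda_0,\lambda_1,\lambda_2,\lambda_\infty\notin\Q$ and
\[
\lambda_1+\lambda_2\notin\{1,\tfrac23,\tfrac12,\tfrac25,\tfrac27\}.
\]
\end{example}

\begin{thebibliography}{9}

\bibitem{AGR} A.~Algaba, C.~Garc\'ia, M.~Reyes, \emph{Analytical integrability problem for perturbations of cubic Kolmogorov systems}, Chaos Solitons Fractals \textbf{113} (2018), 1--10.

\bibitem{CLS} C.~Camacho, A.~Lins Neto, P.~Sad, \emph{Topological invariants and equidesingularization for holomorphic vector fields}, J. Differential Geom. \textbf{20} (1984), 143--174.

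\bibitem{ORV} L.~Ortiz-Bobadilla, E.~Rosales-Gonz\'alez, S.~M.~Voronin, \emph{Thom's problem for degenerated singular points of holomorphic foliations in the plane}, Mosc. Math. J. \textbf{12} (2012), 825--862.

\bibitem{Paul} E.~Paul, \emph{Forme normale formelle d'une perturbation \`a s\'eparatrices fix\'ees d'un champ hamiltonien quasi-homog\`ene}, arXiv:math/0303216 (2003).

\bibitem{SZ} E.~Str\'o\.zyna, H.~\.Zo\l\k{a}dek, \emph{The complete formal normal form for the Bogdanov--Takens singularity}, Mosc. Math. J. \textbf{15} (2015), 141--178.

\bibitem{Tru} H.~M.~Truong, \emph{Normal forms of topologically quasi-homogeneous foliations on $(\C^2,0)$}, arXiv:1309.1411 (2013).

\bibitem{Wall} C.~T.~C.~Wall, \emph{Singular Points of Plane Curves}, London Math. Soc. Student Texts 63, Cambridge University Press, 2004.

\end{thebibliography}

\end{document}
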